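\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\En}{\mathcal E}
\newcommand{\Ord}{\mathcal O}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dW}{\,\mathrm dW}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof for frustrated magnets under fluctuating currents]{Stochastic Landau-Lifshitz-Gilbert equations for frustrated magnets: a short proof without compactness}
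\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goldys, Jiao and Melcher on existence and pathwise uniqueness for the fourth-order Landau-Lifshitz-Gilbert equation with transport noise on $\R^2$ and $\R^3$. The equation is truncated in frequency and given a small viscosity. The viscosity drives the defect in the sphere constraint to zero in $H^2$. One inequality for the drift then shows both that the approximations form a Cauchy family and that the solution is unique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a frustrated ferromagnet, exchange couplings of opposite signs compete. A continuum model for the magnetization $M:\R^d\to\Sph^2$, $d=2,3$, is the energy
\[
\frac12\int_{\R^d}\big(|\Delta M|^2-|\nabla M|^2+h|M-e_3|^2\big)\,\dd x,\qquad e_3=(0,0,1).
\]
Models of this kind support skyrmions and hopfions \cite{Sut}. Fields in $e_3+H^2$ are continuous, so these patterns survive under a noisy current as soon as the dynamics is well posed in that space.

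For the classical exchange energy with thermal noise, martingale solutions were constructed by Brze\'zniak, Goldys and Jegaraj \cite{BGJ}. Chugreeva and Melcher \cite{CM} added a biharmonic term and obtained unique strong solutions on the torus, for noise that rotates the spins. Dore\v{s}i\'c and Melcher \cite{DM} treated a deterministic frustrated magnet coupled to a Vlasov-Maxwell system. A fluctuating current enters the equation as transport noise, and for this case Goldys, Jiao and Melcher \cite{GJM} proved existence and pathwise uniqueness on $\R^d$. Theirs is the only proof we know of. It mollifies the equation, cuts off the length of the magnetization, proves tightness in weighted spaces, changes the probability space by Skorokhod's theorem and identifies the limit term by term. Uniqueness is a separate computation.

Here we prove the same theorem with no amplitude cut-off, weighted estimates, compactness or change of probability space. We show directly that the approximations converge. The obstacle is that the drift is parabolic only in directions tangent to the sphere, while Galerkin approximations leave the sphere. A uniqueness estimate for exact solutions therefore does not apply to them. Three observations deal with this.
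\begin{enumerate}
\item If the effective field is kept in one piece, the energy estimate needs no bound on $|M|$ (Lemma \ref{lem:energy}).
\item The uniqueness estimate holds off the sphere, up to an error controlled by the $H^2$ norm of the defect $w=|M|^2-1$ (Lemma \ref{lem:drift}).
\item A viscosity $-\e\Delta^2M$ produces a damping $-\e\Delta^2w$ of the defect. If the truncation error is much smaller than $\e$, this forces $w\to0$ in $H^2$, although the viscosity disappears in the limit (Lemma \ref{lem:length}).
\end{enumerate}

Several ingredients are known. The cross-product structure behind (1) is used for Galerkin schemes in \cite{BGJ,CM}. Uniqueness on the sphere is proved by $L^2$ estimates and interpolation in \cite{CM,GJM}, and the evolution of $|M|^2-1$ is studied in \cite{Mel,GJM}. Showing that smoothed or Fourier-truncated solutions are Cauchy in $L^2$ is standard for fluids \cite{MB,FMRR}. Frequency truncation, followed by compactness, has been applied to the unconstrained Landau-Lifshitz-Baryakhtar equation in \cite{LX}. The commutator cancellation for transport noise is of the type found in \cite{CFH}. The exponential weight in Section \ref{sec:cauchy} is Schmalfuss's device \cite{Sch}, familiar from locally monotone equations \cite{LR}. What we have not seen elsewhere is the combination of (2) and (3).

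Section \ref{sec:problem} states the theorem. Section \ref{sec:approx} introduces the approximation and estimates its energy and its length. Section \ref{sec:conv} proves convergence, and Section \ref{sec:proof} completes the proof. Appendix \ref{app:prelim} proves the elementary inequalities used along the way, and Appendix \ref{app:torus} concerns the torus. Beyond Sobolev embedding we use only textbook stochastic calculus in Hilbert spaces \cite{DZ}.

\section{Problem formulation and results}\label{sec:problem}

\subsection{Notation and the equation}

Let $d\in\{2,3\}$. For scalar, vector or matrix valued functions on $\R^d$, we write $\|f\|$ for the $L^2$ norm and $\|f\|_s=\|(1-\Delta)^{s/2}f\|$ for the $H^s$ norm. The bracket $\ip{\cdot,\cdot}$ is the $L^2$ product or the duality between $H^{-2}$ and $H^2$. We put $\nabla_g=g\cdot\nabla$. The space $L^2_\rho$ is $L^2$ with the integrable weight $\rho=(1+|x|^2)^{-2}$. It is needed only to state the definition of a solution.

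Fix $T,\alpha>0$, $\gamma,h\in\R$ and $v\in W^{2,\infty}(\R^d;\R^d)$. The noise is an $H^4(\R^d;\R^d)$-valued Wiener process
\[
W=\sum_{k\ge1}g_kW_k,\qquad \sum_{k\ge1}\|g_k\|_4^2<\infty,
\]
with independent real Brownian motions $W_k$. The initial datum $M_0:\R^d\to\Sph^2$ satisfies $m_0:=M_0-e_3\in H^2$. Constants $c$ depend only on these data and on a moment exponent $p$. With $B=\Delta^2M+\Delta M-he_3$, the equation is
\begin{equation}\label{eq:llg}
\dd M=\big(M\times B+\alpha M\times(M\times B)-\gamma M\times\nabla_vM-\nabla_vM\big)\dt-\sum_k\nabla_{g_k}M\circ\dd W_k .
\end{equation}

For any $m\in H^2$, with or without the constraint, we write $M=e_3+m$ and define
\begin{gather*}
A=\Delta^2+\Delta+h,\qquad S=\frac12\sum_k\nabla_{g_k}^2,\qquad w(m)=|M|^2-1,\\
Z(m)=M\times Am,\qquad F(m)=Z(m)+\alpha M\times Z(m)-\gamma M\times\nabla_vm-\nabla_vm .
\end{gather*}
Since $H^2$ is an algebra (Lemma \ref{lem:prod}), $M$ is a multiplier on $H^2$ and, by duality, on $H^{-2}$. For example, $\ip{M\times\Delta^2m,\varphi}=\ip{\Delta m,\Delta(\varphi\times M)}$. This is the weak form used in \cite{GJM}. The maps $Z,F:H^2\to H^{-2}$ and $w:H^2\to H^2$ are continuous polynomials. With $K=1+\|m\|_2$ we have
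\begin{equation}\label{eq:basic}
\|w(m)\|_2\le cK^2,\qquad \|F(m)\|+\|Sm\|\le cK\big(K+\|Z(m)\|\big),
\end{equation}
where the $L^2$ norm of an element of $H^{-2}\setminus L^2$ is $+\infty$. Because $Am=B+hM$, we have $Z(m)=M\times B$. Hence the It\^o form of \eqref{eq:llg} is
\begin{equation}\label{eq:m}
m(t)=m_0+\int_0^t\big(F(m)+Sm\big)\ds-\sum_k\int_0^t\nabla_{g_k}m\dW_k .
\end{equation}

\subsection{Main results}

The following is the notion of solution in \cite[Definition 2.1]{GJM}, with the Stratonovich integral written in It\^o form.

\begin{definition}\label{def:sol}
A martingale solution of \eqref{eq:llg} consists of a filtered probability space, a Wiener process $W$ as above and a progressively measurable process $M$ with the following properties.
\begin{enumerate}
\item[(i)] Almost surely, $M\in C([0,T];L^2_\rho)$ and $|M|=1$ for a.e.\ $(t,x)$. Moreover,
\[
\E\big[\|\nabla M\|^2_{L^\infty(0,T;H^1)}+\|M\times\Delta^2M\|^2_{L^2(0,T;L^2)}\big]<\infty .
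\]
\item[(ii)] For each $t\in[0,T]$, the process $m=M-e_3$ satisfies \eqref{eq:m} almost surely, and the integrals exist in $L^2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Equation \eqref{eq:llg} has a martingale solution on any filtered probability space that satisfies the usual conditions and carries $W$. Solutions in the sense of Definition \ref{def:sol} are pathwise unique. For all $p\in[1,\infty)$,
\begin{equation}\label{eq:moments}
\E\Big[\sup_{t\le T}\|M(t)-e_3\|_2^{2p}+\|M\times\Delta^2M\|^{2p}_{L^2(0,T;L^2)}\Big]<\infty ,
\end{equation}
and $M-e_3\in C^\sigma([0,T];L^2)$ almost surely for all $\sigma\in(0,\frac12)$.
\end{theorem}

This contains \cite[Theorem 2.1]{GJM}, where it is also assumed that $h\ge0$ and $\dv v=0$. The hypothesis $m_0\in H^2$ is the one used in the construction in \cite{GJM}. Given $\nabla M_0\in H^1$, it is forced by the last assertion of the theorem at $t=0$.

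By interpolation, $M-e_3$ is continuous in time with values in $H^{7/4}\subset C_0(\R^d)$. We thus recover the topological consequence drawn in \cite{GJM}.

\begin{corollary}
Almost surely, $M$ extends to a continuous map $[0,T]\times(\R^d\cup\{\infty\})\to\Sph^2$. In particular, every $M(t)$ is homotopic to $M_0$.
\end{corollary}

\section{Approximating equation}\label{sec:approx}

\subsection{Frequency truncation with viscosity}

For $\e\in(0,1]$, let $P_\e$ be the Fourier projection onto $\{|\xi|\le\e^{-2}\}$, and let $Q_\e=I-P_\e$. Then
\begin{equation}\label{eq:tail}
\|Q_\e f\|_{s-r}\le\e^{2r}\|f\|_s\qquad(r\ge0).
\end{equation}
In the Hilbert space $V_\e=P_\e L^2$ we solve
\begin{equation}\label{eq:approx}
\dd m_\e=\big(P_\e F(m_\e)+P_\e Sm_\e-\e\Delta^2m_\e\big)\dt-\sum_kP_\e\nabla_{g_k}m_\e\dW_k,\qquad m_\e(0)=P_\e m_0 .
\end{equation}
All the norms $\|\cdot\|_s$ are equivalent on $V_\e$. So the drift is a continuous polynomial on $V_\e$, and the diffusion is a bounded linear map into the Hilbert-Schmidt operators. Both are Lipschitz on bounded sets. By Picard iteration, \eqref{eq:approx} has a unique continuous adapted solution up to the time at which its norm explodes.

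\subsection{Uniform estimates of $m_\e$}

We use the scalar product
\begin{equation}\label{eq:En}
\En(f,f')=\ip{\Lambda f,\Lambda f'}+\ip{f,f'},\qquad\Lambda=\Delta+\tfrac12,
\end{equation}
and write $\En(f)=\En(f,f)$. It has three useful properties: $\En(f)$ is comparable to $\|f\|_2^2$, the projection $P_\e$ is orthogonal for $\En$, and $\En(f,f')=\ip{Af,f'}+(\frac54-h)\ip{f,f'}$.

\begin{lemma}\label{lem:energy}
The solution $m_\e$ exists on $[0,T]$. For every $p\ge1$, uniformly in $\e$,
\[
\E\Big[\sup_{t\le T}\|m_\e(t)\|_2^{2p}+\Big(\int_0^T\|Z(m_\e)\|^2\dt\Big)^p\Big]\le c .
\]
\end{lemma}

\begin{proof}
We omit the index $\e$. Since $F+\nabla_vm=Z+M\times(\alpha Z-\gamma\nabla_vm)$ and $m\times M=m\times e_3$, we have pointwise
\begin{align*}
Am\cdot(F+\nabla_vm)&=-\alpha|Z|^2+\gamma Z\cdot\nabla_vm,\\
m\cdot(F+\nabla_vm)&=m\cdot Z+(m\times e_3)\cdot(\alpha Z-\gamma\nabla_vm).
\end{align*}
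No factor $|M|$ appears on the right. By Lemma \ref{lem:transport}, $|\En(m,\nabla_vm)|\le c\En(m)$. Young's inequality therefore gives $2\En(m,F)\le-\alpha\|Z\|^2+c\En(m)$. By It\^o's formula,
\[
\dd\En(m)=\Big(2\En(m,F)-2\e\En(\Delta m)+\sum_k\big[\En(m,\nabla_{g_k}^2m)+\En(P\nabla_{g_k}m)\big]\Big)\dt+\dd N,
\]
where $\dd N=-2\sum_k\En(m,\nabla_{g_k}m)\dW_k$. Using $\En(Pf)\le\En(f)$ and Lemma \ref{lem:transport} again, we obtain
\[
\dd\En(m)+\alpha\|Z\|^2\dt\le c\En(m)\dt+\dd N,\qquad \dd[N]\le c\En(m)^2\dt .
\]
For $R>\En(m_0)$, let $\tau$ be the first time at which $\En(m)=R$, and consider the bounded process
\[
Y(t)=\sup_{s\le t\wedge\tau}\En(m(s))+\alpha\int_0^{t\wedge\tau}\|Z\|^2\ds .
\]
For $p\ge2$, the Burkholder-Davis-Gundy and H\"older inequalities give $\E Y(t)^p\le c+c\int_0^t\E Y(s)^p\ds$. Hence $\E Y(T)^p\le c$, independently of $R$ and $\e$. Letting $R\to\infty$ excludes explosion and proves the bound. The case $p<2$ follows.
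\end{proof}

From now on, $\Ord(\delta)$ denotes a real process whose norm in $L^1(\Omega\times(0,T))$ is at most $c\delta$. Put $K_\e(t)=1+\|m_\e(t)\|_2$. By Lemma \ref{lem:energy}, $K_\e^j(1+\|Z(m_\e)\|)=\Ord(1)$ for each fixed $j$.

We rewrite \eqref{eq:approx} as a perturbation of \eqref{eq:m}:
\begin{equation}\label{eq:pert}
\dd m_\e=\big(F(m_\e)+Sm_\e-\e\Delta^2m_\e-a_\e\big)\dt-\sum_k\big(\nabla_{g_k}m_\e-b_{k,\e}\big)\dW_k ,
\end{equation}
with $a_\e=Q_\e(F(m_\e)+Sm_\e)$ and $b_{k,\e}=Q_\e\nabla_{g_k}m_\e$. By \eqref{eq:basic} and \eqref{eq:tail},
\begin{equation}\label{eq:res}
\|a_\e\|_{-2}\le c\e^4K_\e\big(K_\e+\|Z(m_\e)\|\big),\qquad\|b_{k,\e}\|\le c\e^2\|g_k\|_4K_\e .
\end{equation}
These errors are much smaller than the viscosity, which is what the next lemma needs.

\begin{lemma}\label{lem:length}
We have $\displaystyle\E\int_0^T\|w(m_\e)\|_2^2\dt\le c\e^{1/15}$.
\end{lemma}

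\begin{proof}
We omit the index $\e$ and write $w=w(m)$. The cross-product structure of $F$ and the Leibniz rule give
\[
2M\cdot F=-\nabla_vw,\qquad 2M\cdot\nabla_{g_k}m=\nabla_{g_k}w,\qquad 2M\cdot Sm+\sum_k|\nabla_{g_k}m|^2=Sw .
\]
It\^o's formula for the quadratic map $w:V_\e\to L^2$ therefore turns \eqref{eq:pert} into
\[
\dd w=\big(Sw-\nabla_vw-2\e M\cdot\Delta^2m-\zeta\big)\dt-\sum_k\big(\nabla_{g_k}w-2M\cdot b_k\big)\dW_k,
\]
where $\zeta=2M\cdot a+\sum_k(2\nabla_{g_k}m-b_k)\cdot b_k$. By \eqref{eq:basic} and \eqref{eq:res},
\[
|\ip{w,\zeta}|\le2\|wM\|_2\|a\|_{-2}+\|w\|_{L^\infty}\sum_k\|2\nabla_{g_k}m-b_k\|\,\|b_k\|=\Ord(\e^2),
\]
and $(\sum_k\|M\cdot b_k\|^2)^{1/2}\le c\e^2K^2$. Lemmas \ref{lem:transport} and \ref{lem:ito} now yield
\begin{equation}\label{eq:w}
\dd\|w\|^2\le\big(-4\e\ip{wM,\Delta^2m}+c\|w\|^2+\Ord(\e^2)\big)\dt+\dd N,
\end{equation}
where $N$ is a true martingale by Lemma \ref{lem:energy}.

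The first term on the right is a damping. Indeed, by \eqref{eq:leibniz} and $M\cdot\Delta m=\frac12\Delta w-|\nabla m|^2$,
\begin{align*}
\ip{wM,\Delta^2m}=\ip{\Delta(wM),\Delta m}
&\ge\ip{\Delta w,M\cdot\Delta m}-cK^2\|w\|_{7/4}\\
&=\tfrac12\|\Delta w\|^2+\ip{\nabla w,\nabla|\nabla m|^2}-cK^2\|w\|_{7/4}\\
&\ge\tfrac12\|\Delta w\|^2-cK^2\|w\|_{7/4}.
\end{align*}
In the last step we bounded the middle term by $2\|\nabla w\|_{L^4}\|\nabla m\|_{L^4}\|\nabla^2m\|$ and used \eqref{eq:sob}. By \eqref{eq:sob} and \eqref{eq:basic}, $\|w\|_{7/4}\le cK^2\|w\|^{1/8}$. Young's inequality then gives
\[
c\e K^2\|w\|_{7/4}\le\|w\|^2+c(\e K^4)^{16/15}.
\]
So \eqref{eq:w} becomes
\[
\dd\|w\|^2+2\e\|\Delta w\|^2\dt\le\big(c\|w\|^2+\Ord(\e^{16/15})\big)\dt+\dd N .
\]
Since $|M_0|=1$, initially $\|w\|\le c\|Q_\e m_0\|\le c\e^4$. Taking expectations and applying Gronwall's lemma, we get
\[
\sup_{t\le T}\E\|w(t)\|^2+\e\,\E\int_0^T\|\Delta w\|^2\dt\le c\e^{16/15}.
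\]
Division by $\e$ proves the lemma.
\end{proof}

\section{Convergence as $\e\to0$}\label{sec:conv}

\subsection{A one-sided estimate for the drift}

The following deterministic inequality is used for both existence and uniqueness.

\begin{lemma}\label{lem:drift}
Let $m_1,m_2\in H^2$, and put
\[
y=m_1-m_2,\qquad K=1+\|m_1\|_2+\|m_2\|_2,\qquad D=\|w(m_1)\|_2+\|w(m_2)\|_2 .
\]
Then
\[
\ip{F(m_1)-F(m_2),y}\le-\frac\alpha4\|y\|_2^2+cK^{32}\|y\|^2+cK^2D .
\]
\end{lemma}

\begin{proof}
Write $w_i=w(m_i)$ and $X=K^2\|y\|_2\|y\|_{7/4}$. Define matrix fields $\Phi_i$ by
\[
\Phi_i\varphi=\varphi\times M_i+\alpha(\varphi\times M_i)\times M_i .
\]
Then $\ip{Z(m_i)+\alpha M_i\times Z(m_i),y}=\ip{Am_i,\Phi_iy}$. Each $\Phi_i$ is a constant matrix plus a field of $H^2$ norm at most $cK^2$. Since $y\times M_1=y\times M_2$, we have $(\Phi_1-\Phi_2)y=\alpha(y\times M_1)\times y$. Therefore
\[
\ip{F(m_1)-F(m_2),y}=\ip{Ay,\Phi_1y}+\alpha\ip{Am_2,(y\times M_1)\times y}-\ip{\gamma M_2\times\nabla_vy+\nabla_vy,y}.
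\]
The last term is at most $cK\|y\|_1\|y\|\le cX$. The middle term is also at most $cX$, because $\|Am_2\|_{-2}\le cK$ and, by \eqref{eq:tame}, $\|(y\times M_1)\times y\|_2\le cK\|y\|_2\|y\|_{7/4}$. For the first term, \eqref{eq:leibniz} gives
\[
\ip{Ay,\Phi_1y}=\ip{\Delta y,\Delta(\Phi_1y)}+\ip{\Delta y+hy,\Phi_1y}\le\ip{\Delta y,\Phi_1\Delta y}+cX=-\alpha\|M_1\times\Delta y\|^2+cX .
\]

It remains to control the component of $\Delta y$ along $M_1$. From the identity $2M_1\cdot y=w_1-w_2+|y|^2$ and Lemma \ref{lem:prod},
\[
\|M_1\cdot\Delta y\|\le\|\Delta(M_1\cdot y)\|+cK\|y\|_{7/4}\le D+cK\|y\|_{7/4}.
\]
Now integrate $|M_1\times\Delta y|^2=(1+w_1)|\Delta y|^2-(M_1\cdot\Delta y)^2$. Since $\|w_1\|_{L^\infty}\le cD$, $\|\Delta y\|\le K$ and $D\le cK^2$, we obtain
\[
\|M_1\times\Delta y\|^2\ge\|\Delta y\|^2-cK^2D-cX .
\]
Altogether, $\ip{F(m_1)-F(m_2),y}\le-\alpha\|\Delta y\|^2+cX+cK^2D$. To conclude, use $\|\Delta y\|^2\ge\frac12\|y\|_2^2-\|y\|^2$ and
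\[
cX\le cK^2\|y\|_2^{15/8}\|y\|^{1/8}\le\frac\alpha4\|y\|_2^2+cK^{32}\|y\|^2 .\qedhere
\]
\end{proof}

\subsection{The Cauchy property}\label{sec:cauchy}

\begin{lemma}\label{lem:cauchy}
The family $(m_\e)$ is Cauchy in $L^2(\Omega\times(0,T);H^2)$ as $\e\to0$.
\end{lemma}

\begin{proof}
Let $\eta\le\e$, and let $y,K,D$ be as in Lemma \ref{lem:drift} for the pair $m_\e(t),m_\eta(t)$. Subtract the two equations \eqref{eq:pert} and apply Lemma \ref{lem:ito} to $y$. The viscous terms contribute at most $c\e K^2=\Ord(\e)$, and the errors \eqref{eq:res} contribute $\Ord(\e^2)$. By Lemmas \ref{lem:energy} and \ref{lem:length} and the Cauchy-Schwarz inequality, $K^2D=\Ord(\e^{1/30})$. Lemma \ref{lem:drift} thus gives
\[
\dd\|y\|^2+\frac\alpha2\|y\|_2^2\dt\le\big(c_0K^{32}\|y\|^2+\Ord(\e^{1/30})\big)\dt+\dd N,
\]
with a constant $c_0$ and a square-integrable martingale $N$. Also $\|y(0)\|\le c\e^4$. Multiply by the weight
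\begin{equation}\label{eq:theta}
\theta(t)=\exp\Big(-c_0\int_0^tK^{32}\ds\Big)\le1
\end{equation}
and take expectations. This gives $\E\int_0^T\theta\|y\|_2^2\dt\le c\e^{1/30}$.

To remove the weight, let $R\ge1$. On the event $\{\sup_tK\le R\}$ we have $\theta\ge\exp(-c_0TR^{32})$. On its complement we have $\|y\|_2^2\le R^{-2}\sup_tK^4$. By Lemma \ref{lem:energy},
\[
\E\int_0^T\|y\|_2^2\dt\le c\e^{1/30}\exp(c_0TR^{32})+cR^{-2}.
\]
Let first $\e\to0$ and then $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Existence}

Let $m$ be the progressively measurable limit given by Lemma \ref{lem:cauchy}. Along a sequence $\e\to0$, we have $m_\e\to m$ in $H^2$ for a.e.\ $(\omega,t)$. At these points, $w(m_\e)\to w(m)$ in $H^2$, while $Z(m_\e)\to Z(m)$ and $F(m_\e)\to F(m)$ in $H^{-2}$. Lemma \ref{lem:length} shows that $w(m)=0$, that is, $|M|=1$. The $L^2$ norm is lower semicontinuous on $H^{-2}$, so Lemma \ref{lem:energy} and Fatou's lemma give
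\begin{equation}\label{eq:limit}
\E\Big[\esssup_{t\le T}\|m(t)\|_2^{2p}+\Big(\int_0^T\|Z(m)\|^2\dt\Big)^p\Big]<\infty\qquad(p\ge1).
\end{equation}
By \eqref{eq:basic}, $F(m)+Sm\in L^{2p}(\Omega;L^2(0,T;L^2))$ for all $p$. The right-hand side of \eqref{eq:m} therefore defines a continuous adapted $L^2$-valued process $\tilde m$.

We pass to the limit in \eqref{eq:pert}. By \eqref{eq:basic} and Lemma \ref{lem:energy}, $F(m_\e)$ is bounded in $L^2(\Omega\times(0,T);L^2)$. By Vitali's theorem it converges to $F(m)$ in $L^1(\Omega\times(0,T);H^{-2})$. The terms $Sm_\e$ and $\sum_k\int\nabla_{g_k}m_\e\dW_k$ converge by Lemma \ref{lem:cauchy} and It\^o's isometry. The viscous term and the errors tend to zero by Lemma \ref{lem:energy} and \eqref{eq:res}. Hence $m_\e(t)\to\tilde m(t)$ in $L^1(\Omega;H^{-2})$ for each $t$, and so $\tilde m=m$ for a.e.\ $(\omega,t)$.

We replace $m$ by $\tilde m$. Then \eqref{eq:m} holds for all $t$. By continuity in $L^2$ and lower semicontinuity of the $H^2$ norm, the essential supremum in \eqref{eq:limit} is a supremum. Since $M\times\Delta^2M=Z(m)-M\times(\Delta m+hm)$ and $|M|=1$, we obtain \eqref{eq:moments}. As $e_3\in L^2_\rho$, we also have $M\in C([0,T];L^2_\rho)$. Thus $M$ is a solution in the sense of Definition \ref{def:sol}.

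Finally, \eqref{eq:m} and the Cauchy-Schwarz and Burkholder-Davis-Gundy inequalities give
\[
\E\|m(t)-m(s)\|^{2p}\le c|t-s|^p\,\E\Big[\|F(m)+Sm\|_{L^2(0,T;L^2)}^{2p}+\sup_{r\le T}\|m(r)\|_1^{2p}\Big]\le c|t-s|^p .
\]
Since $p$ is arbitrary, Kolmogorov's criterion yields $m\in C^\sigma([0,T];L^2)$ almost surely for every $\sigma<\frac12$.

\subsection{Pathwise uniqueness}

Let $M_1,M_2$ be two solutions on the same filtered probability space, with the same $W$ and $M_0$. By Definition \ref{def:sol}(ii), $m_i=M_i-e_3$ is a continuous $L^2$-valued It\^o process. Together with (i), this gives $m_i\in L^\infty(0,T;H^2)$ almost surely.

Let $y,K,D$ be as in Lemma \ref{lem:drift}. Now $D=0$, and Lemmas \ref{lem:ito} and \ref{lem:drift} give
\[
\dd\|y\|^2\le c_0K^{32}\|y\|^2\dt+\dd N,\qquad y(0)=0,
\]
with a continuous local martingale $N$. With $\theta$ as in \eqref{eq:theta}, it follows that
\[
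0\le\theta(t)\|y(t)\|^2\le\int_0^t\theta\,\dd N .
\]
A nonnegative continuous local martingale that starts at zero vanishes identically. Since $\theta>0$, we conclude that $M_1=M_2$ on $[0,T]$ almost surely. \qed

\appendix

\section{Preliminary estimates}\label{app:prelim}

\subsection{Products}

\begin{lemma}\label{lem:prod}
Let $f,f'\in H^2$, let $u$ be a constant plus an $H^2$ function, and let $*$ be a fixed bilinear pointwise product. Then
\begin{gather}
\|f\|_{L^\infty}+\|\nabla f\|_{L^4}\le c\|f\|_{7/4}\le c\|f\|^{1/8}\|f\|_2^{7/8},\label{eq:sob}\\
\|\Delta(f*u)-(\Delta f)*u\|\le c\|f\|_{7/4}\|\nabla u\|_1,\label{eq:leibniz}\\
\|f*f'\|_2\le c\big(\|f\|_2\|f'\|_{7/4}+\|f\|_{7/4}\|f'\|_2\big).\label{eq:tame}
\end{gather}
\end{lemma}

\begin{proof}
The first line follows from the Sobolev embeddings $H^{7/4}\subset L^\infty$ and $H^{3/4}\subset L^4$, valid for $d\le3$, and H\"older's inequality in Fourier space. By the Leibniz rule, the left side of \eqref{eq:leibniz} is at most $c(\|\nabla f\|_{L^4}\|\nabla u\|_{L^4}+\|f\|_{L^\infty}\|\Delta u\|)$, so \eqref{eq:leibniz} follows from \eqref{eq:sob}. Taking $u=f'$ and using $\|f*f'\|+\|(\Delta f)*f'\|\le c\|f\|_2\|f'\|_{L^\infty}$ gives \eqref{eq:tame}.
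\end{proof}

\subsection{Transport terms}

\begin{lemma}\label{lem:transport}
Let $g\in W^{2,\infty}(\R^d;\R^d)$ and $L=\nabla_g$. For $f\in H^2$,
\begin{equation}\label{eq:tr0}
|\ip{f,Lf}|\le c\|g\|_{W^{2,\infty}}\|f\|^2,\qquad\ip{f,L^2f}+\|Lf\|^2\le c\|g\|^2_{W^{2,\infty}}\|f\|^2 .
\end{equation}
For $f\in\bigcap_sH^s$ and $\En$ as in \eqref{eq:En},
\begin{equation}\label{eq:tr2}
|\En(f,Lf)|\le c\|g\|_{W^{2,\infty}}\|f\|_2^2,\qquad\En(f,L^2f)+\En(Lf)\le c\|g\|_4^2\|f\|_2^2,
\end{equation}
where the last inequality assumes $g\in H^4$. Note that $H^4\subset W^{2,\infty}\cap W^{3,4}$.
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{eq:ibp}
\ip{Lf,f'}+\ip{f,Lf'}=-\ip{(\dv g)f,f'}\qquad(f,f'\in H^1).
\end{equation}
Taking $f'=f$ proves the first bound in \eqref{eq:tr0}. Taking $f'=Lf$ and integrating by parts once more gives $\ip{f,L^2f}+\|Lf\|^2=\frac12\ip{\dv(g\dv g)f,f}$, which proves the second.

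For \eqref{eq:tr2}, put $z=\Lambda f$ and
\[
C=[\Lambda,L]=2\sum_{i,j}(\partial_ig_j)\partial_i\partial_j+\nabla_{\Delta g},\qquad\text{so that}\quad\|Cf\|\le c\|g\|_{W^{2,\infty}}\|f\|_2 .
\]
Since $\Lambda Lf=Lz+Cf$, the first bound follows from \eqref{eq:tr0}. Next, $\Lambda L^2f=L^2z+2LCf+[C,L]f$. By \eqref{eq:ibp},
\[
\ip{z,\Lambda L^2f}+\|\Lambda Lf\|^2=\big(\ip{z,L^2z}+\|Lz\|^2\big)-2\ip{(\dv g)z,Cf}+\|Cf\|^2+\ip{z,[C,L]f}.
\]
The third derivatives of $f$ cancel in the commutator $[C,L]$, which leaves
\[
|[C,L]f|\le c\big(|\nabla g|^2+|g||\nabla^2g|\big)|\nabla^2f|+c\big(|\nabla g||\nabla^2g|+|g||\nabla^3g|\big)|\nabla f| .
\]
Estimating $\nabla^3g$ and, in that term, $\nabla f$ in $L^4$, we get $\|[C,L]f\|\le c\|g\|_4^2\|f\|_2$. Now apply \eqref{eq:tr0} to $z$ and to $f$.
\end{proof}

\begin{lemma}\label{lem:ito}
Let $z$ be a continuous adapted $L^2$-valued process with
\[
\dd z=(Sz+f)\dt-\sum_k(\nabla_{g_k}z-r_k)\dW_k ,
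\]
where $f$ and $r_k$ are progressively measurable. Put $\beta^2=\sum_k\|r_k\|^2$, and assume that $\int_0^T(\|z\|_2^2+\|f\|+\beta^2)\dt<\infty$ almost surely. Then
\[
\dd\|z\|^2\le\big(2\ip{z,f}+c\|z\|^2+c\beta\|z\|_1+\beta^2\big)\dt+\dd N,\qquad\dd N=-2\sum_k\ip{z,\nabla_{g_k}z-r_k}\dW_k .
\]
\end{lemma}

\begin{proof}
By It\^o's formula in $L^2$, the drift of $\|z\|^2$ is $2\ip{z,f}+\sum_k\big(\ip{z,\nabla_{g_k}^2z}+\|\nabla_{g_k}z-r_k\|^2\big)$. Expand the square, and use \eqref{eq:tr0} and the Cauchy-Schwarz inequality in $k$.
\end{proof}

\section{On the torus}\label{app:torus}

The proof uses $\R^d$ only through Fourier truncation, integration by parts and Sobolev embedding. With Fourier series in place of the Fourier transform, it proves Theorem \ref{thm:main} on $\mathbb T^d$ without further change.

\end{document}
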